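\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\bd{{\partial}}
\def\A{{\cal A}}
\def\PP{{\cal P}}
\def\Q{{\cal Q}}
\def\R{{\cal R}}
\def\T{{\cal T}}
\def\E{{\bf E}}
\def\reals{{\mathbb R}}

\begin{document}

\title{Tight Bounds for the Union of Convex Polyhedra in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the union of $k$ convex polyhedra in $\reals^3$, with $n$ facets in total, has complexity $O(k^3+nk\alpha(k))$. This matches the lower bound of Aronov, Sharir and Tagansky, and closes the gap left by their 1997 upper bound of $O(k^3+nk\log k)$. The same proof gives the tight bound $O(nk\alpha(k))$ for one cell in the arrangement of the polyhedra, in place of the bound $O(nk^{1+\varepsilon})$ of Ezra and Sharir.
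\end{abstract}

\section{Introduction}

Let $\PP$ be a family of $k$ convex polyhedra in $\reals^3$ with a total of $n$ facets. The boundaries of the polyhedra cut space into \emph{cells}, which form the \emph{arrangement} $\A(\PP)$. The \emph{complexity} of a cell, or of the union of $\PP$, is the number of vertices, edges and faces on its boundary. Determining the maximum complexity of the union is one of the basic problems on unions of geometric objects, and it underlies translational motion planning in space; see the survey \cite{Union}.

\medskip
\noindent{\bf Previous work.}
The whole arrangement has complexity $\Theta(nk^2)$ in the worst case \cite{Late}, but the union is much simpler when $n$ is large. In the plane, Aronov and Sharir \cite{ASplane} showed that the maximum complexity of the union of $k$ convex polygons with $n$ edges is $\Theta(k^2+n\alpha(k))$, where $\alpha$ is the inverse Ackermann function. In three dimensions, Aronov, Sharir and Tagansky \cite{AST} proved in 1997 the upper bound $O(k^3+nk\log k)$, and gave a construction with complexity $\Omega(k^3+nk\alpha(k))$. To our knowledge, neither bound has been improved since.

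The cubic term reflects the number of holes that the union can have, and it can be avoided in two related problems. Aronov and Sharir \cite{ASmotion} obtained the bound $O(nk\log k)$ when the polyhedra are the Minkowski sums of pairwise disjoint convex obstacles with a fixed convex polyhedron. For arbitrary convex polyhedra, Ezra and Sharir \cite{EzS} showed that one cell of $\A(\PP)$ has complexity $O(nk^{1+\varepsilon})$, for any $\varepsilon>0$, which almost settled a conjecture of \cite{AST}.

\medskip
\noindent{\bf Popular faces and charging.}
Our starting point is the method by which Rubin, Kaplan and Sharir \cite{RKS} bound the number of geometric permutations. They count the vertices of certain distinguished cells of an arrangement, and call a face \emph{popular} if all the cells around it are distinguished. A vertex is charged either to a popular face, or to nearby vertices which become exposed when one object is deleted. Charges of the second kind normally cost a logarithmic factor. The factor disappears if the configurations in which the charging is tight are shown to be rare. The charging framework is due to Tagansky \cite{Tagansky}, and popular faces go back to \cite{AMS,APS,Castles}.

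\medskip
\noindent{\bf Our results.}
We show that the maximum complexity of the union is $\Theta(k^3+nk\alpha(k))$, and that of a single cell is $\Theta(nk\alpha(k))$. Both upper bounds follow from Theorem~\ref{thm:general}, which applies to any set of \emph{marked} cells that merge quickly enough when polyhedra are deleted at random.

The proof has three parts. One is a charging scheme in the manner of \cite{RKS}. We call a face on the boundary of a polyhedron $P$ popular, roughly speaking, if one can pass through it from a marked cell to a marked cell while crossing only $\bd P$. Away from popular faces the charging has a constant amount of slack, so the problem reduces, with no logarithmic loss, to counting the vertices of popular faces.

The other two parts bound this count. The popular faces on a facet lie in a planar arrangement of segments. A homological argument shows that, when only a small random sample of the polyhedra is kept, very few \emph{bounded} faces of these planar arrangements still contain a popular face. We then prove a planar lemma: faces with this property have essentially the complexity of a single face. For this we connect them by a spanning tree with few crossings and cut the segments along it. That device is familiar from the study of zones and of many faces \cite{CW,EGP,HP}. What has to be shown here is that, after suitable trimming and sampling, a linear number of crossings suffices.

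Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:main} proves the main results, assuming the planar lemma, whose proof occupies Section~\ref{sec:plane}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf The setup in $\reals^3$.}
We may assume that the polyhedra are bounded, by truncating them far away. As in \cite{AST,EzS}, we also assume that they are full-dimensional and in general position; see \cite{AST} for the perturbation argument. Thus faces of distinct polyhedra meet transversally, and no four boundaries have a common point.

Let $\R\subseteq\PP$. A cell of $\A(\R)$ is a connected component of $\reals^3\setminus\bigcup_{P\in\R}\bd P$. A \emph{face} is a connected component of what remains of the relative interior of a facet after removing the boundaries of the other polyhedra. Two intersecting facets of distinct polyhedra meet in a segment, which we call a \emph{seam}. Let $X(\R)$ be the number of seams. Each seam is an edge of the intersection of two polyhedra, so Euler's formula gives $X(\PP)\le 3nk$.

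A vertex is \emph{inner} if it lies on three boundaries. Every other vertex is a vertex of a polyhedron or an endpoint of a seam, and there are $O(nk)$ of these. Each edge and face has a vertex, and each vertex is incident to $O(1)$ edges and faces. Hence it suffices to count inner vertices.

The three facets through an inner vertex divide its neighborhood into eight \emph{corners}, each contained in one cell. Each of these facets is divided there, by two seams, into four \emph{angles}. A corner is bounded by three angles, its \emph{sides}.

\medskip
\noindent{\bf Marked cells and random samples.}
Fix a nonempty finite set $Z$ of points lying on no boundary. A cell of $\A(\R)$ is \emph{marked} if it contains a point of $Z$, and a corner is marked if its cell is. Let $H(\R)$ and $V(\R)$ be the numbers of marked cells and of marked corners. A \emph{$p$-sample} of a set contains each element independently with probability $p$. We write $\PP_p$ for a $p$-sample of $\PP$.

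Suppose that $\kappa$ is an unmarked corner of $\A(\R)$, that $P\in\R$ is not one of the three polyhedra defining it, and that $\kappa$ is marked in $\A(\R\setminus\{P\})$. We then call $(\kappa,P)$ a \emph{conflict}. Let $B(\R)$ be the number of conflicts.

For any function $F$ on subfamilies we have
\begin{equation}\label{eq:russo}
p\,\frac{d}{dp}\,\E F(\PP_p)=\E\sum_{P\in\PP_p}\bigl(F(\PP_p)-F(\PP_p\setminus\{P\})\bigr).
\end{equation}
This is the Margulis--Russo formula. It follows by giving each element its own probability, since the expectation is affine in each of these. Deleting $P$ destroys the marked corners that $P$ defines, keeps the others marked, and creates one marked corner for each conflict involving $P$. Hence $V(p)=\E V(\PP_p)$ and $B(p)=\E B(\PP_p)$ satisfy
\begin{equation}\label{eq:derivative}
pV'(p)=3V(p)-B(p).
\end{equation}

\medskip
\noindent{\bf Planar systems.}
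A \emph{system} is a finite set $S$ of segments in a plane, together with finitely many \emph{markers}, which are points lying on no segment. No three segments meet, and no endpoint lies on the closure of another segment. Each segment has one of $k$ colors. Segments of the same color are disjoint, and no line meets three of them.

We regard the segments as relatively open. A face of $S$ is a connected component of the complement of their union, so each endpoint belongs to exactly one face. The \emph{vertices} of $S$ are its crossing points. They divide the segments into \emph{edges}, and each has four angles. A face is \emph{marked} if it contains a marker or is unbounded, and an angle is marked if its face is. Put
$$
M(S)=\mbox{number of marked angles},\qquad e(S)=\mbox{number of bounded marked faces}.
$$
Deleting or shortening segments only enlarges faces, so it cannot increase $e(S)$.

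We use the following case of Har-Peled's combination theorem for a single face in an overlay of $k$ arrangements.

\begin{lemma}[Har-Peled \cite{HP}]\label{lem:HP}
If $m$ segments in the plane are partitioned into $k$ classes, each consisting of pairwise disjoint segments, then any face of their arrangement has complexity $O(m\alpha(k))$.
\end{lemma}

We also need two elementary counts. Consider a triangle formed by three pairwise crossing segments of $S$, with one side designated as its \emph{base} and the other two as its \emph{legs}. Call it \emph{dented} if each leg is crossed in its interior by at most one segment, and the base is crossed in its interior by a segment that crosses neither leg.

\begin{lemma}\label{lem:counts}
In any system $S$:\\
(i) The number of edges with a marked face on both sides is $O(|S|+e(S))$.\\
(ii) The number of dented triangles is $O(|S|)$.
\end{lemma}
\begin{proof}
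(i) Assume that $S$ is nonempty and choose a generic vertical direction. Draw vertical walls up and down from each endpoint until they meet a segment. This divides the marked faces into at most $e(S)+1+4|S|$ convex pieces. If both rays of a marked angle point to the right, its vertex is the leftmost point of its piece, so each piece has at most one such angle. Now take an edge with marked faces on both sides. Either its left end is an endpoint of a segment, or the edge bounds such an angle there. Each angle is bounded by two edges, and (i) follows.

(ii) First count the dented triangles $T$ whose legs are not crossed at all. Let $F$ be the face that lies inside $T$ at the common vertex of the legs. Then $F\subseteq T$, and $F$ borders both legs along their entire length. So $T$ is the closed convex hull of $F$. The segment that crosses the base has an endpoint inside $T$. Among all endpoints inside $T$, let $y$ be farthest from the line of the base. No segment meets the part of the interior of $T$ that is still farther from this line, and so $y\in F$. Thus $y$ determines $T$, up to the choice of its base, and there are at most $6|S|$ such triangles.

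For the general case, keep each segment independently with probability $1/2$. A dented triangle becomes one of the kind just counted if four specified segments are kept and at most two others are deleted. This has probability at least $2^{-6}$, which proves (ii).
\end{proof}

\section{The Complexity of the Union}\label{sec:main}

\noindent{\bf Popular faces.}
Let $\Q\subseteq\PP$, and let $f$ be a facet of $P\in\Q$. A point $x\in f$ is \emph{popular} in $\A(\Q)$ if there is a polygonal path, its \emph{witness}, with the following properties:
\begin{itemize}
\item Both ends of the path lie in marked cells of $\A(\Q)$.
\item The path meets the boundaries of the polyhedra of $\Q$ at most four times, each time crossing transversally a face contained in $\bd P$.
\item The path meets $f$ exactly once, at $x$.
\end{itemize}
A face is popular if it contains a popular point, and an angle is popular if its face is. Let $U(\Q)$ be the number of popular angles.

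We associate with $f$ a system $S(\Q,f)$ in its plane. The segments are the seams on $f$, each shortened slightly at both ends, so that no crossing is lost. A seam is colored by the other polyhedron that forms it. Segments of one color lie in the interiors of distinct edges of a convex polygon, so the conditions on colors hold. The markers are popular points, one from each popular face in $f$. Thus
\begin{equation}\label{eq:UM}
U(\Q)\le\sum_f M(S(\Q,f)).
\end{equation}
We first bound the number of bounded marked faces in samples of these systems. From this we derive a bound on $U$, and then a bound on $V$.

\subsection{The number of enclosed popular faces}

For $\R\subseteq\Q$, let $e_f(\R)$ be the number of bounded marked faces that remain in $S(\Q,f)$ when we keep only the segments with colors in $\R$. All the markers are kept.

\begin{lemma}\label{lem:homology}
Let $\R\subseteq\T\subseteq\Q$. Then, with $f$ ranging over the facets of the polyhedra in $\T\setminus\R$,
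$$
\sum_f e_f(\R)\le 7\bigl(X(\R)+H(\T)-1\bigr).
$$
\end{lemma}
\begin{proof}
Put $K=\bigcup_{P\in\R}\bd P$ and $W=\reals^3\setminus K$, and let $b_i$ denote Betti numbers over ${\mathbb Z}_2$. For compact polyhedral sets, the Mayer--Vietoris sequence gives
$$b_1(K_1\cup K_2)\le b_1(K_1)+b_1(K_2)+b_0(K_1\cap K_2).$$
Add the spheres $\bd P$ one at a time. Each has $b_1=0$, and it meets the earlier ones in a union of seams. Hence $b_1(K)\le X(\R)$, and Alexander duality gives $b_1(W)\le X(\R)$.

Let $N$ be the sum to be bounded, and choose markers $x_1,\ldots,x_N$, one in each face that it counts. If $x_j$ lies on the facet $f$, let $D_j$ be the component of $f\setminus K$ that contains it. The set $D_j$ lies in the bounded face from which $x_j$ was chosen, whereas the relative boundary of $f$ lies in the unbounded face. So $D_j$ is a surface without boundary, and it is closed in $W$. Consequently, the parity of the number of crossings between $D_j$ and a loop in $W$ defines a linear functional on $H_1(W;{\mathbb Z}_2)$.

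Let $\gamma_j$ be a witness for $x_j$. It lies in $W$, since the only boundary that it meets belongs to a polyhedron outside $\R$. It crosses $D_j$ exactly once. The sets $D_i$ on any one polyhedron are pairwise disjoint, so $\gamma_j$ meets at most three other sets $D_i$. A directed graph with out-degrees at most three is $7$-colorable, because each of its subgraphs has a vertex of degree at most six. Hence there is a set $J$ of at least $N/7$ indices such that $\gamma_j\cap D_i=\emptyset$ for all distinct $i,j\in J$.

Form a multigraph, with loops allowed, whose nodes are the marked cells of $\A(\T)$. For each $j\in J$, join the two cells that contain the ends of $\gamma_j$. The cycle space of this multigraph has dimension at least $|J|-H(\T)+1$. The cells of $\A(\T)$ are connected, lie in $W$, and avoid all the sets $D_i$. So any cycle can be realized as a loop in $W$, by joining its paths $\gamma_j$ inside these cells. For $j\in J$, the loop crosses $D_j$ once if the cycle uses edge $j$, and not at all otherwise. Linearly independent cycles therefore give independent homology classes. It follows that $|J|-H(\T)+1\le b_1(W)\le X(\R)$.
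\end{proof}

\subsection{The number of popular angles}

Lemma~\ref{lem:homology} bounds a sum over many facets, so we state the planar lemma for many systems at once. An \emph{ensemble} is a finite collection of systems with nonnegative weights. For a system $S$, let $S_p$ consist of the segments whose colors lie in a $p$-sample of the colors, together with all the markers. For an ensemble, let $m$, $e(p)$ and $M(p)$ be the weighted sums of $|S|$, $\E\,e(S_p)$ and $\E M(S_p)$, respectively.

\begin{lemma}\label{lem:planar}
Suppose that an ensemble satisfies $e(p)\le bp^{4/3}$ for all $0<p\le 1/8$. Then $M(1)=O(m\alpha(k)+b)$, with an absolute constant of proportionality.
\end{lemma}

We postpone the proof to Section~\ref{sec:plane}. For the rest of this section, put $X=X(\PP)$, and let $h\ge0$ be such that
\begin{equation}\label{eq:hyp}
\E H(\PP_p)\le 1+hp^3\qquad\mbox{for all }0<p\le1 .
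\end{equation}

\begin{theorem}\label{thm:popular}
For all $0<\rho\le1$ we have $\E U(\PP_\rho)=O(\rho^2X\alpha(k)+\rho^3h)$.
\end{theorem}
\begin{proof}
Consider the ensemble of all the systems $S(\Q,f)$, where $S(\Q,f)$ has weight $\Pr[\PP_\rho=\Q]$. Each seam lies on two facets, so $m=2\rho^2X$. By (\ref{eq:UM}), $\E U(\PP_\rho)\le M(1)$.

Let $p\le1/8$ and $q=p^{2/3}$, so that $q\ge2p$. Give the polyhedra independent uniform labels in $[0,1]$. Let $\R\subseteq\T\subseteq\Q$ consist of those with labels at most $\rho p$, $\rho q$ and $\rho$, respectively. Given $\Q$, a polyhedron $P\in\Q$ belongs to $\T\setminus\R$ with probability $q-p$. For a facet $f$ of $P$, this event is independent of $e_f(\R)$, which depends only on the labels of the other polyhedra. Taking expectations in Lemma~\ref{lem:homology}, we obtain
$$
(q-p)\,e(p)\le 7\bigl(\rho^2p^2X+\rho^3q^3h\bigr)=7p^2\bigl(\rho^2X+\rho^3h\bigr).
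$$
Since $q-p\ge q/2$, Lemma~\ref{lem:planar} applies with $b=14(\rho^2X+\rho^3h)$.
\end{proof}

\subsection{The number of marked corners}

A marked corner will be charged to three conflicts, and each conflict will be charged at most three times. By itself this gives the next inequality with $1$ in place of $7/6$, which would cost a logarithmic factor. The gain comes from showing that the three conflicts of a corner are rarely all fully charged.

\begin{lemma}\label{lem:charge}
For every $\Q\subseteq\PP$ we have $\frac76V(\Q)\le B(\Q)+O\bigl(X(\Q)+U(\Q)\bigr)$.
\end{lemma}
\begin{proof}
Let $\kappa$ be a marked corner at a vertex $v$. Let $f$ be one of the three facets through $v$, let $P$ be its polyhedron, and let $s$ be the seam of the other two facets. The corner lies in one of the four dihedral wedges around $s$, and one of its edges runs along $s$. Walk from $v$ along $s$ in the opposite direction. Stop at the first point $w$ that is an endpoint of $s$ or lies on the boundary of a fourth polyhedron. The open segment $vw$ crosses $\bd P$ at most once, so the walk covers one or two edges of $\A(\Q)$. Each of these edges has an adjacent cell in the chosen wedge. We use the first of the following cases that applies.

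\smallskip
(i) The point $w$ is an endpoint of $s$. Then $v$ is one of the two inner vertices of $s$ nearest to $w$. This case occurs $O(X(\Q))$ times.

\smallskip
(ii) One of the adjacent cells is marked. A segment parallel to $s$, slightly inside the wedge, leads from $\kappa$ to that cell. It is a witness showing that the side of $\kappa$ on $f$ is popular. This case occurs $O(U(\Q))$ times.

\smallskip
(iii) Otherwise, let $\kappa'$ be the corner at $w$ that lies in the wedge and faces $v$. It is unmarked, and deleting $P$ merges its cell with that of $\kappa$. So $(\kappa',P)$ is a conflict, and we let $\kappa$ charge it \emph{through} $f$.

\smallskip
A conflict $(\kappa',P)$ is charged at most once along each of the three edges of $\kappa'$. Indeed, if we walk back from $w$, then $v$ is the beginning of the first edge whose adjacent cell in the wedge is marked. Call a conflict \emph{saturated} if it is charged three times. Call a marked corner \emph{ordinary} if it charges three conflicts and at least one of them is not saturated. Let each conflict divide one unit equally among its charges. An ordinary corner receives at least $\frac13+\frac13+\frac12=\frac76$, so there are at most $\frac67B(\Q)$ ordinary corners. It remains to show that only $O(X(\Q)+U(\Q))$ corners charge three saturated conflicts.

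Let $(\kappa',P)$ be a saturated conflict at $w$, charged from vertices $v_1,v_2,v_3$ through facets $\phi_1,\phi_2,\phi_3$ of $P$. Call it \emph{flat} if $\phi_1=\phi_2=\phi_3$, and suppose first that it is not flat. Say that a facet of $P$ is a \emph{front} facet if its plane separates $w$ from the interior of $P$, and a \emph{back} facet otherwise. If the open segment $wv_i$ crosses $\bd P$, then it does so in a front facet, and $\phi_i$ is a back facet. Choose $i$ so that $\phi_i$ is a back facet. If this is impossible, none of the three open segments crosses $\bd P$, and we choose any $i$. Then choose $j$ with $\phi_j\ne\phi_i$. In either case the path $v_iwv_j$ meets $\phi_i$ only at $v_i$. Prolong it slightly at both ends, and translate it slightly into $\kappa'$. The result is a witness, so the corner that charges from $v_i$ has a popular side on $\phi_i$. An angle is a side of two corners, and a corner charges at most one conflict through a given facet. Hence there are at most $2U(\Q)$ non-flat saturated conflicts, and at most $6U(\Q)$ corners charge them.

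Finally, let $\kappa$ be a corner at $v$ that charges three flat saturated conflicts. Let $f_1,f_2,f_3$ be the facets through $v$, and call the side of each of their planes that contains $\kappa$ positive. Below, $\{i,j,l\}=\{1,2,3\}$ and $s_i=f_j\cap f_l$. The conflict charged through $f_i$ lies at a vertex $w_i=s_i\cap g_i$ on the negative side of $f_i$, where $g_i$ is some facet. Since this conflict is flat and saturated, it is also charged along the seam $f_l\cap g_i$ from a vertex on $f_i$. That vertex is
$$
u_{ij}=f_i\cap f_l\cap g_i=s_j\cap g_i ,
$$
and it lies on the positive side of $f_j$.

We claim that one of the six open segments $vu_{ij}$ contains a vertex. If not, then $u_{13}$ and $u_{23}$ are both the first vertex after $v$ on the positive part of $s_3$, and so $g_1=g_2$. This facet then meets $s_1$ at the two distinct points $w_1$ and $u_{21}$, contrary to general position.

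So suppose that $vu_{ij}$ contains a vertex, and consider the triangle $w_ivu_{ij}$ of the system $S(\Q,f_l)$, with base $vu_{ij}$. Let $P$ be the polyhedron of $f_i$. By the definition of the walks, each leg is crossed by at most one segment, and such a segment has color $P$. The base has color $P$, so the segment that crosses it has a different color. The triangle is therefore dented. Each dented triangle arises from $O(1)$ corners $\kappa$, and by Lemma~\ref{lem:counts}(ii) there are $O(X(\Q))$ dented triangles on all the facets together.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\PP$ be a family of $k$ convex polyhedra in $\reals^3$ with $n$ facets in total. If the marked cells satisfy (\ref{eq:hyp}), then their total complexity is $O(h+nk\alpha(k))$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:charge} to $\PP_p$ and take expectations. Together with (\ref{eq:derivative}) and Theorem~\ref{thm:popular}, this gives
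$$
pV'(p)\le\tfrac{11}{6}V(p)+O\bigl(p^2X\alpha(k)+p^3h\bigr),
$$
that is,
$$
\frac{d}{dp}\bigl(p^{-11/6}V(p)\bigr)\le O\bigl(p^{-5/6}X\alpha(k)+p^{1/6}h\bigr).
$$
The polynomial $V(p)$ is divisible by $p^3$, so $p^{-11/6}V(p)$ tends to $0$ with $p$. Integrating over $(0,1]$ yields $V(1)=O(X\alpha(k)+h)$. Since $X\le3nk$, the theorem follows.
\end{proof}

\begin{theorem}\label{thm:union}
The union of $k$ convex polyhedra in $\reals^3$ with $n$ facets in total has complexity $O(k^3+nk\alpha(k))$. This bound is tight in the worst case.
\end{theorem}
\begin{proof}
Let $Z$ contain one point from each component of the complement of the union. For $\R\subseteq\PP$, each marked cell of $\A(\R)$ is a component of the complement of $\bigcup\R$. By Alexander duality, the number of bounded components is $b_2(\bigcup\R)$. By the nerve theorem, this is at most $\binom{|\R|}{3}$. So (\ref{eq:hyp}) holds with $h=\binom k3$. The matching lower bound is proved in \cite{AST}.
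\end{proof}

\begin{theorem}\label{thm:cell}
Each cell in an arrangement of $k$ convex polyhedra in $\reals^3$ with $n$ facets in total has complexity $O(nk\alpha(k))$. This bound is tight in the worst case.
\end{theorem}
\begin{proof}
Let $Z$ be a single point of the cell. Then (\ref{eq:hyp}) holds with $h=0$.

For the lower bound we recall the standard construction; see \cite{ASplane,AST}. Take $\Theta(k)$ segments whose upper envelope has $\Omega(k\alpha(k))$ vertices \cite{WS}. Place $\Theta(n/k)$ small, strongly flattened copies of this family tangentially around a circle, with the envelopes facing outwards. For each segment, form the convex hull of its copies. These polygons have $\Theta(n)$ edges, and the unbounded face of their arrangement has $\Omega(n\alpha(k))$ vertices. Erect a vertical prism over each polygon, and add $\Theta(k)$ disjoint thin horizontal boxes, each cutting across all the prisms. Every one of these vertices reappears on every box, on the boundary of the unbounded cell.
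\end{proof}

For example, let a convex polyhedron translate among $k$ convex polyhedral obstacles, which may overlap. The placements that it can reach from a given one form a cell in the arrangement of $k$ Minkowski sums. If the sums have $n$ facets in total, this set has complexity $O(nk\alpha(k))$.

\section{Marked Faces in the Plane}\label{sec:plane}

In this section we prove Lemma~\ref{lem:planar}.

\medskip
\noindent{\bf Trimming.}
We first arrange that, in each system, every endpoint lies in a marked face. Suppose that an endpoint lies in an unmarked face. If its segment has no vertex, delete the segment. Otherwise retract the endpoint to just past the nearest vertex $x$ on the segment, so that $x$ disappears. The two angles at $x$ adjacent to the removed edge were unmarked. The faces of the other two angles merge, and the new endpoint lies in the merged face. So if a marked angle is lost, the endpoint now lies in a marked face, and it is never moved again.

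Each step removes a vertex or a segment, so the process terminates. It loses at most four marked angles per segment, and it increases neither $m$ nor $e(p)$. We may therefore assume that all the systems are trimmed. Deleting segments only enlarges faces, so the endpoints of any sample $S_p$ also lie in marked faces of $S_p$.

\medskip
\noindent{\bf Overview.}
Put
$$
\Lambda=\sup_{0<p\le1/8}\frac{M(p)}{p},
$$
which is finite because $M(p)$ is a polynomial divisible by $p^2$. A marked angle stays marked whenever its two colors are sampled, so $M(1)\le64M(1/8)\le8\Lambda$. We bound $M(q)/q$ for small $q$ by joining all the marked faces into one. We then pass to larger sampling rates by a charging argument.

\subsection{Joining the marked faces}

\begin{lemma}\label{lem:small}
There is an absolute constant $C$ such that, for all $0<q\le1/8$,
$$
\frac{M(q)}{q}\le C\alpha(k)\Bigl(m+q^{2/9}(m+b+\Lambda)\Bigr).
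$$
\end{lemma}
\begin{proof}
Let $S$ be a system all of whose endpoints lie in marked faces. At the end we will take $S$ to be a $q$-sample of a system of the ensemble. Let $Y$ consist of the endpoints of $S$, one marker from each bounded marked face, and a point $y_\infty$ of the unbounded face. Each point of $Y$ lies in a marked face, and each marked face contains a point of $Y$.

The \emph{distance} between two points of $Y$ is the least number of crossings with $S$ of a polygonal arc that joins them, avoids the vertices, and meets the segments transversally. Let $L$ be the length of a minimum spanning tree of $Y$ under this distance. Draw its arcs, and cut a tiny gap in the segment at each crossing. We obtain at most $|S|+L$ segments, and all the marked angles of $S$ now belong to one face. By Lemma~\ref{lem:HP},
\begin{equation}\label{eq:cut}
M(S)=O\bigl((|S|+L)\alpha(k)\bigr).
\end{equation}

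For an integer $t\ge1$, join two points of $Y$ if their distance is at most $6t$, and call the components of this graph \emph{clusters}. Let $c_t$ be the number of clusters that do not contain $y_\infty$. Points in the same face have distance $0$, so $c_t\le e(S)$. By Kruskal's algorithm, the tree has exactly $c_t$ edges longer than $6t$, and at most $e(S)$ edges of positive length. Hence
\begin{equation}\label{eq:tree}
L\le6e(S)+6\sum_{t\ge1}c_t .
\end{equation}

Fix $t$. We bound $c_t$ by showing that there are few large clusters, and that a small cluster is likely to be enclosed by a sparse sample.

\smallskip
\noindent\emph{Large clusters.}
Say that a point $x$ is \emph{near} $y\in Y$ if the segments that properly cross the open segment $yx$ have at most $t$ colors. There are then at most $2t$ such segments. In particular, an endpoint near $y$ belongs to the cluster of $y$. A vertex $x$ is \emph{relevant} to $y$ if it is near $y$ and neither of its two colors occurs among the segments crossing $yx$. If $x$ is relevant to both $y$ and $y'$, their distance is at most $4t+2\le6t$, since two crossings suffice to move between angles at $x$. So each vertex is relevant to points of at most one cluster.

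Let $x$ be relevant to $y$, and put $r=1/(2t)$. With probability at least $r^2(1-r)^t\ge1/(8t^2)$, the sample $S_r$ contains both colors of $x$ and none of the colors crossing $yx$. In that event some angle at $x$ lies in the face of $y$, and is marked. Hence there are at most $8t^2\,\E M(S_r)$ relevant vertices.

The \emph{size} of a cluster is the number of its points plus the number of vertices relevant to them. Call a cluster \emph{large} if its size exceeds $t^4$, and \emph{small} otherwise. The number of large clusters that do not contain $y_\infty$ is at most
$$
t^{-4}\bigl(2|S|+e(S)+8t^2\,\E M(S_{1/(2t)})\bigr).
$$

\smallskip
\noindent\emph{Small clusters.}
Consider a cluster of size $u\le t^4$ and a point $y$ in it. For each ray from $y$ that properly crosses segments of at least $t$ colors, record the set of the first $t$ colors that it meets, breaking ties arbitrarily. Rotate the ray about $y$. Passing over a vertex swaps two consecutive crossings, and this affects the order in which colors first appear only if both crossings are the first of their colors. So the recorded set can change, appear or disappear only when the ray passes through a vertex relevant to $y$, through another endpoint near $y$, or along the segment that ends at $y$. There are at most $u+1$ such directions, and thus at most $2(u+1)$ recorded sets. For the whole cluster there are at most $2u(u+1)\le4t^8$ sets.

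Put $p_t=\min\{1,\,8\ln(2t)/t\}$. With probability at least $1/2$, a $p_t$-sample of the colors meets all the recorded sets. This is clear if $p_t=1$, and otherwise the probability of failure is at most $4t^8(2t)^{-8}$. Suppose that the sample does meet them all. The straight segment from a point of the cluster to a point of another cluster has more than $6t$ crossings, and so it is crossed by more than $t$ colors. It is therefore properly crossed by a segment of $S_{p_t}$.

On the other hand, take two points of $Y$ in one face of $S_{p_t}$, and pull taut a path that joins them in this face. The taut path properly crosses no segment of $S_{p_t}$. It bends only at endpoints, since all the angles at vertices are convex, and the endpoints belong to $Y$. By the preceding paragraph, such a path cannot lead from our cluster to another one. Hence a face of $S_{p_t}$ that contains a point of the cluster contains no point of any other cluster. This face is marked, and it is bounded unless the cluster contains $y_\infty$. Distinct clusters give distinct faces. So at most $2\,\E\,e(S_{p_t})$ small clusters do not contain $y_\infty$.

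\smallskip
\noindent\emph{Summation.}
Now let $S$ be a $q$-sample of a system of the ensemble. Take expectations and weighted sums, and denote the results by bars. Note that a $p$-sample of $S$ is a $pq$-sample of the original system, and that $M(q/(2t))\le\Lambda q/(2t)$. Our two bounds on $c_t$ become
$$
\bar c_t\le bq^{4/3}
\qquad\mbox{and}\qquad
\bar c_t\le2b(qp_t)^{4/3}+t^{-4}\bigl(2qm+bq^{4/3}+4tq\Lambda\bigr).
$$
Use the first for $t\le\tau=\lceil q^{-1/9}\rceil$ and the second for $t>\tau$. The series $\sum_tp_t^{4/3}$ converges, so (\ref{eq:tree}) gives
$$
\bar L=O\bigl(\tau bq^{4/3}+\tau^{-2}q(m+\Lambda)\bigr)=O\bigl(q^{11/9}(m+b+\Lambda)\bigr).
$$
By (\ref{eq:cut}), $M(q)=O((qm+\bar L)\alpha(k))$, which proves the lemma.
\end{proof}

\subsection{The number of marked angles}

\begin{lemma}\label{lem:growth}
For $0<q\le p\le1/8$ we have
$$
\frac{M(p)}{p}\le\frac{M(q)}{q}+O\Bigl(m\log\frac1q+b\Bigr).
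$$
\end{lemma}
\begin{proof}
Let $S$ be a system. A \emph{conflict} of $S$ consists of an unmarked angle and a color, different from the two colors of its vertex, whose deletion makes the angle marked. Let $B(S)$ be the number of conflicts.

We use the planar version of the charging in Lemma~\ref{lem:charge}. Take a marked angle at a vertex $x$, choose one of the two segments $s$ through $x$, and let $s'$ be the other. Walk from $x$ along $s$, away from the angle, watching the faces on the side of $s$ that contains the angle. Stop at the first point $w$ that is an endpoint of $s$, or lies on another segment whose color differs from that of $s'$. On the way we cross at most one segment $s''$, which has the color of $s'$. Again there are three cases.

\smallskip
(i) The point $w$ is an endpoint. This occurs $O(|S|)$ times.

\smallskip
(ii) One of the watched faces is marked. To count these walks, keep each segment of $S$ independently with probability $1/2$. With probability at least $1/8$, both $s$ and $s'$ are kept, and $s''$, if it exists, is deleted. Then the edge of $s'$ that leaves $x$ on the watched side has a marked face on both sides. Each such edge accounts for at most four walks. By Lemma~\ref{lem:counts}(i), this case occurs $O(|S|+e(S))$ times.

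\smallskip
(iii) Otherwise, the angle at $w$ that lies on the watched side and faces $x$ forms a conflict with the color of $s'$. We charge the walk to this conflict. As before, a conflict is charged at most once along each of the two edges of its angle.

\smallskip
Each marked angle starts two walks, and so $M(S)\le B(S)+O(|S|+e(S))$. Apply this to $p$-samples, and let $\bar B(p)$ be the weighted sum of $\E B(S_p)$. Formula (\ref{eq:russo}), with colors in place of polyhedra, gives
$$
pM'(p)=2M(p)-\bar B(p)\le M(p)+O\bigl(pm+bp^{4/3}\bigr).
$$
Thus the derivative of $M(p)/p$ is at most $O(m/p+bp^{-2/3})$. Integrating from $q$ to $p$ proves the lemma.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:planar}.}
Let $C$ be the constant of Lemma~\ref{lem:small}, and put $q_0=\min\{1/8,\,(2C\alpha(k))^{-9/2}\}$. For $q\le q_0$, that lemma gives
$$
\frac{M(q)}{q}\le Cm\alpha(k)+\frac12(m+b+\Lambda).
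$$
For $q_0\le p\le1/8$, Lemma~\ref{lem:growth} shows that $M(p)/p$ exceeds this bound by at most $O(m\log(1/q_0)+b)$. Since $\log(1/q_0)=O(\alpha(k))$, we conclude that
$$
\Lambda\le\frac12\Lambda+O\bigl(m\alpha(k)+b\bigr).
$$
Hence $M(1)\le8\Lambda=O(m\alpha(k)+b)$ for the trimmed ensemble. Undoing the trimming adds at most $4m$.\hfill$\square$

\section{Discussion}

Theorems~\ref{thm:union} and~\ref{thm:cell} determine both worst-case complexities up to constant factors. The factor $\alpha(k)$ enters the upper bounds in one place only, through the single planar face of Lemma~\ref{lem:HP}.

We have not settled the corresponding question for the \emph{entire} free space of a convex polyhedron translating among pairwise disjoint obstacles. There the bounds of \cite{ASmotion} are $\Omega(nk\alpha(k))$ and $O(nk\log k)$. Theorem~\ref{thm:union} closes this gap when $n\ge k^2$, and Theorem~\ref{thm:cell} gives $O(nk\alpha(k))$ for each connected component, but for smaller $n$ our proof does not remove the cubic term from the total. It would also be interesting to find the right bound for the union of convex polyhedra in four and more dimensions.

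\end{document}
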